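\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\good}{\mathrm{good}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\tr}{tr}

\title{Standard Euler factors for classical groups\\ and arbitrary nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
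Let $\pi$ be an irreducible smooth representation of an orthogonal, symplectic or unitary group over a $p$-adic field. We attach a zeta integral to every generalized Whittaker model of $\pi$, for any nilpotent orbit and without a uniqueness assumption. Its greatest common divisor is the standard $L$-factor of $\pi$, and it satisfies the expected functional equation. Neither the regular nor the exceptional part of the $L$-factor depends on the model.
\end{abstract}

\section{Introduction}

Let $k$ be a non-archimedean local field of characteristic zero. Piatetski-Shapiro \cite{PS} defined spinor $L$-factors for representations of $\GSp(4,k)$ by means of a Bessel model, and these factors were expected to be independent of the model. This was confirmed by Dani\c{s}man \cite{D} and by R\"osner and Weissauer, see \cite{RW} and the references there. Their method is to determine the regular, subregular and exceptional poles for each type of irreducible representation. For Whittaker models of $\GSp(4)$ the answer is due to Takloo-Bighash \cite{TB}. For Rankin--Selberg integrals of generic representations of orthogonal groups see Kaplan \cite{K} and Cheng \cite{C}.

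The same question can be asked for every classical group. In higher rank a representation usually has neither a Whittaker model nor a model for the subregular orbit. One must then use smaller nilpotent orbits, whose models are rarely unique. The basic example is given by the Fourier coefficients of Siegel modular forms. Andrianov and Kalinin \cite{AK} and Piatetski-Shapiro and Rallis \cite{PSR} obtained Euler products from them by an unramified computation. At ramified places the usual proof of the functional equation is not available, since it rests on uniqueness.

\begin{table}[ht]
\centering\footnotesize
\caption{Some orbits and the known integrals to which they correspond.\label{tab}}
\medskip
\begin{tabular}{llll}
\toprule
$G$ & Partition & Siegel family on & Integral\\
\midrule
any & $(1,\dots,1)$ & $G(W\perp W^-)$ & doubling \cite{LR,Y}\\
$\mathrm O(5)$ & $(3,1,1)$ & $\mathrm O(6)$ & Piatetski-Shapiro \cite{PS}\\
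$\mathrm O(5)$ & $(5)$ & $\mathrm O(2)$ & Novodvorsky, see \cite{TB}\\
$\mathrm U(3)$ & $(3)$ & $\mathrm U(2)$ & Gelbart, Piatetski-Shapiro \cite{GPS}\\
$\mathrm{Sp}(2r)$ & $(2r)$ & $\mathrm{Mp}(2)$ & Ginzburg, Rallis, Soudry \cite{GRS}\\
$\mathrm{Sp}(2r)$ & $(2,\dots,2)$ & $\mathrm{Sp}(2r)$ or $\mathrm{Mp}(2r)$ & Piatetski-Shapiro, Rallis \cite{PSR}\\
\bottomrule
\end{tabular}
\end{table}

Here we treat all nilpotent orbits $e$ of all orthogonal, symplectic and unitary groups $G$ at once. We define a zeta integral with values in the generalized Whittaker space $\Wh_e(\pi)$; table~\ref{tab} lists special cases. The main result, theorem~\ref{main}, says that for every irreducible $\pi$ these integrals span exactly
\[
L(s+\tfrac12,\pi\times\chi)\cdot \Wh_e(\pi)[q^{s},q^{-s}]\ .
\]
Hence every non-zero functional on $\Wh_e(\pi)$, for every $e$, yields the standard $L$-factor. The functional equation holds with a scalar, the standard $\gamma$-factor, even when $\Wh_e(\pi)$ has infinite dimension. The regular and the exceptional factor are separately independent of the model. Subregular poles can only occur if the Jordan blocks of size one form an isotropic space. For trivial central character, this explains why the asymptotic and subregular factors in \cite{RW} vary with the model while their product does not.

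No classification of representations enters our comparison of models. The key is theorem~\ref{iso}. It computes the generalized Whittaker module of the degenerate principal series of the doubling method, as a family in $s$ and including the points of reducibility. The answer is obtained by deleting two columns from the Young diagram of $e$. This reduces every model to the doubling integral, where we use the theorem of Yamana \cite{Y}.

The idea of deriving global integrals from the doubling integral by exchange of roots is due to Ginzburg and Soudry \cite{GS}. Lemma~\ref{FJ} is the local form of a result of Ikeda \cite{I}. Operations on columns also govern Whittaker models in the theta correspondence, by Gomez and Zhu \cite{GZ}. The appendix adapts a deformation argument of Gomez, Gourevitch and Sahi \cite{GGS}.

Our results are local and concern twists by characters. They are for isometry groups, so for $\GSp(4)$ they cover only representations with trivial central character and their twists.

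\subsection{The zeta integral of a nilpotent orbit}\label{s:def}

Let $E$ be $k$ or a quadratic field extension, with absolute value $|\cdot|$ and residue field of order $q$. Put $\cA=\C[q^{s},q^{-s}]$. Fix a unitary character $\chi$ of $E^\times$ and a non-trivial character $\psi$ of $k$, composed with the trace of $E/k$. A \emph{space} is a non-degenerate $\epsilon$-hermitian space $V$ over $E$, for a fixed sign $\epsilon$. Its full isometry group is $G(V)$, and $V^-$ is $V$ with the negative form. Put $\delta=1,0,-1$ in the symplectic, unitary and orthogonal case.

\textbf{Siegel families.} Let $\cW$ be a space of dimension $2n>0$ with a Lagrangian $\Lambda$. For a unitary character $\xi$, the \emph{Siegel family} $I=I(\cW,\xi)$ consists of the smooth functions $f:G(\cW)\to\cA$ with
\[
f(pg)=\xi(\det p|_\Lambda)\,|\det p|_\Lambda|^{s+(n+\delta)/2}f(g)
\]
for $p$ in the stabilizer of $\Lambda$. In the symplectic case we also allow the metaplectic group and genuine $\xi$. The elements of $I$ are the \emph{holomorphic sections}. They are sections of a line bundle on the set of Lagrangians.

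Let $I^*$ be the target of the standard intertwining operator; it is a Siegel family with $-s$ in place of $s$. The specialization $I(s)$ is irreducible if $|\mathrm{Re}\,s|>(n+\delta)/2$ or $\mathrm{Re}\,s\notin\frac12\mathbb Z$, see \cite[\S7]{GI}. So the $\cA$-linear intertwining maps $I\to I^*$ form a free module of rank one. A generator $M$ is non-zero at every $s$. Let $\cA_-$ be the ring of rational functions of $q^{-s}$ with poles only in $\mathrm{Re}\,s<0$. The \emph{good sections} are
\begin{equation}\label{good}
I^{\good}=\ker\bigl(M: I\otimes_\cA\cA_-\longrightarrow I^*\otimes_\cA(\cA_-/\cA)\bigr)\ .
\end{equation}
These are the good sections of \cite[\S3]{Y}. Indeed $M$ is invertible for $-\frac12<\mathrm{Re}\,s<0$, and the normalized operator used there differs from $M$ by a factor without zeros or poles in $\mathrm{Re}\,s<0$.

\textbf{Models.} Let $G=G(W)$ with $W\ne0$, and let $e$ be a nilpotent element of its Lie algebra. An $\mathfrak{sl}_2$-triple gives decompositions
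\[
W=W_1\perp\dots\perp W_l\perp W_0\ ,\qquad W_a=X_{a,1}\oplus\dots\oplus X_{a,j_a}\quad(1\le a\le l)
\]
with $j_1>\dots>j_l\ge2$. Here $e$ vanishes on $W_0$ and on $X_{a,j_a}$, and maps $X_{a,i}$ isomorphically to $X_{a,i+1}$. The form pairs $X_{a,i}$ with $X_{a,j_a+1-i}$. Put $e_a=e|_{W_a}$ and $W_{>a}=W_{a+1}\perp\dots\perp W_l\perp W_0$.

For a space $V'\supseteq W_a$, give $X_{a,i}$ the weight $j_a+1-2i$ and $W_a^\perp$ the weight zero. This grades the Lie algebra $\fg$ of $G(V')$. Let $N(e_a,V')=\exp\fg_{\ge1}$. Let $\rho(e_a,V')$ be its irreducible smooth representation on which $\exp\fg_{\ge2}$ acts by
\[
\psi_e(\exp A)=\psi(\tfrac12\tr eA)\ .
\]
For odd $j_a$ this is a character. For even $j_a$ it is a Heisenberg representation, which extends by the Weil representation to $G(W_a^\perp)$ or its metaplectic cover. We fix compatible splittings as in \cite{Ku}. Put
\[
N_a=N(e_a,W_a\perp W_{>a}),\qquad \rho_a=\rho(e_a,W_a\perp W_{>a})\ .
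\]
Then $\rho=\bigotimes_a\rho_a$ is a representation of $N=N_1\cdots N_l$, and we define
\[
\Wh_e(\pi)=(\pi\otimes\rho^\vee)_N\ .
\]
By lemma~\ref{stages} this is the generalized Whittaker space of M\oe glin and Waldspurger \cite{MW}. A \emph{model} of $\pi$ is a pair $(e,\ell)$ with a non-zero linear form $\ell$ on $\Wh_e(\pi)$.

\textbf{Deleting two columns.} Let $W_a^\flat=X_{a,2}\oplus\dots\oplus X_{a,j_a-1}$, and let $e_a^\flat$ be the compression of $e_a$ to it. Put
\[
Y_a=\bigoplus_{b\le a}X_{b,1},\qquad Y_a^*=\bigoplus_{b\le a}X_{b,j_b},\qquad V_a=Y_a\oplus W_{>a}\oplus Y_a^*\ .
\]
Thus $V_0=W$ and $V_{a-1}=W_a^\flat\perp V_a$. With $V=V_l$ and $N_a^\flat=N(e_a^\flat,V_{a-1})$, define the unimodular subgroup
\[
R=N_1^\flat\cdots N_l^\flat\rtimes G(V)\ \subseteq\ G\ .
\]
The group $N_a^\flat$ is trivial for $j_a\le3$.

For $j_a\ge3$ let $\omega_a=\rho(e_a^\flat,V_{a-1})^\vee$. For $j_a=2$ let $\omega_a$ be the Weil representation of $G(V_a)$ on $\rho(e_a,W_a\perp V_a)^\vee$, where the sum is external. If $j_a$ is even, $\omega_a$ has the mixed model
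\[
\omega_a=C_c^\infty\bigl(\Hom(Y_a,X_{a,j_a/2})\bigr)\otimes\rho_a^\vee\ .
\]
Define $\lambda_a:\omega_a\to\rho_a^\vee$ as follows.
\begin{itemize}
\item For odd $j_a$ both spaces are $\C$ and $\lambda_a$ is the identity.
\item For even $j_a\ge4$ it is evaluation at $0$.
\item For $j_a=2$ it is evaluation at the projection $Y_a\to X_{a,1}$. The mixed model is normalized so that this map is $N_a$-equivariant.
\end{itemize}
Put $\omega=\bigotimes\omega_a$ and $\lambda=\bigotimes\lambda_a$.

For even $j_a$ let $\eta_a$ be the unitary character of the chosen splitting. This means that in a Schr\"odinger model the value at $0$ transforms under the Levi subgroup by $\eta_a(\det)|\det|^{\frac12\dim X_{a,1}}$. Finally put
\[
I_e=I\Bigl(V\perp W_0^-,\ \chi\prod_{j_a\text{ even}}\eta_a^{-1}\Bigr)\ ,\qquad \Lambda=Y_l\oplus\Delta(W_0)\ ,
\]
where $\Delta$ denotes the diagonal. Note that $\dim\Lambda=\dim\ker e$. The group $R$ acts on $\omega\otimes I_e$, on the second factor through $G(V)$.

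\textbf{The integral.} For $v\in\pi$, $\phi\in\omega$ and $f\in I_e$ put
\begin{equation}\label{zeta}
Z(s,v,\phi,f)=\int_{(R\cap N)\backslash R}\bigl[\pi(r)v\otimes\lambda(\omega(r)\phi)\bigr]\,f(r)\,dr\ ,
\end{equation}
where the bracket is the class in $\Wh_e(\pi)$. An arbitrary $\ell$ satisfies no growth condition, so we read \eqref{zeta} as a formal Laurent series in $q^{-s}$. More precisely, we fix a small compact open subgroup $K\subseteq G$, integrate over each set $R\cap NgK$, and add the results. Proposition~\ref{unfold} shows that this is well defined. Where $\ell$ applied to the integrand is absolutely integrable for large $\mathrm{Re}\,s$, we obtain the ordinary integral. We extend \eqref{zeta} to good sections by linearity.

For a model $(e,\ell)$, the \emph{$L$-factor} is the greatest common divisor of the functions $\ell(Z(s-\frac12,v,\phi,f))$ for good $f$. The \emph{regular factor} is defined in the same way with holomorphic $f$, and the \emph{exceptional factor} is their quotient. The \emph{subregular factor} is the part of the regular factor that is not obtained from sections supported in the open orbit of $G(V)\times G(W_0)$. For $\GSp(4)$ these are the notions of \cite{RW}, see remark~\ref{gsp4}.

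\subsection{Notation}

We write $\ind$ for unnormalized compact induction and use the language of equivariant $l$-sheaves \cite{BZ}. Coinvariants under unipotent groups are exact. They are computed on stalks if the group acts on each stalk.

Let $X\subseteq\cW$ be totally isotropic, and write $\cW=X\oplus\cW_1\oplus X^*$. Let $N_X$ be the unipotent radical of the stabilizer of $X$. There is an exact sequence
\[
1\to Z_X\to N_X\to\Hom(\cW_1,X)\to 0\ ,\qquad u\mapsto\bar u=(u-1)|_{\cW_1}\ .
\]
Each $c\in\Hom(X,\cW_1)$ defines the character $\psi_c(u)=\psi(\tr c\bar u)$ of $N_X$. The characters $\psi_T$ of $Z_X$ correspond to the $(-\epsilon)$-hermitian forms $T$ on $X$. For a Lagrangian $\Lambda$, let $\Lambda_1$ be the image of $\Lambda\cap X^\perp$ in $\cW_1$. We use two elementary facts.
\begin{enumerate}
\item[(N1)] The Lagrangians with $\Lambda\cap X=0$ and given $\Lambda_1$ form one $N_X$-orbit. The stabilizer $N_{X,\Lambda}$ maps isomorphically onto $\Hom(\cW_1/\Lambda_1,X)$.
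\item[(N2)] Let $0\ne X_0\subseteq X$. If $c$ is injective, $\psi_c$ is non-trivial on $N_X\cap N_{X_0}$. If $T$ is non-degenerate, $\psi_T$ is non-trivial on $Z_X\cap N_{X_0}$.
\end{enumerate}

For a section $f$, the order of $f(g)$ in $q^{-s}$ is at least $\log_q\|g^{-1}x\|-O(1)$, where $x$ spans $\bigwedge^n\Lambda$. So on a closed orbit of $x$, every coefficient of $f$ has compact support. This applies to orbits of unipotent groups, and to the orbit of $G\times1$ in the doubling method. Integrals of $f$ over such orbits, and Fourier inversion on them, are taken coefficient by coefficient.

\section{Siegel families}

Let $I=I(\cW,\xi)$ with $\dim\cW=2n$, and let $X\subseteq\cW$ be totally isotropic of dimension $m>0$.

\subsection{Twisted Jacquet modules}

If $X_0=\Lambda\cap X$ is non-zero, then $N_{X_0}$ fixes $\Lambda$ and acts trivially on the stalk at $\Lambda$. By (N2), only the open set $\Lambda\cap X=0$ contributes in the next two lemmas.

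\begin{lem}\label{FJ}
Let $m<n$ and let $T$ be non-degenerate. Let $\omega_T$ be the Heisenberg--Weil representation of $N_X\rtimes G(\cW_1)$ with central character $\psi_T$ and splitting character $\eta$. Then
\[
I_{Z_X,\psi_T}\cong\omega_T\otimes I(\cW_1,\xi\eta^{-1})\ .
\]
If $\Lambda\cap X=0$, the map $f\mapsto\int_{Z_X}\psi_T(z)^{-1}(zf)(\Lambda)\,dz$ corresponds, up to a unit of $\cA$, to the tensor product of the $N_{X,\Lambda}$-invariant functional on $\omega_T$ with evaluation at $\Lambda_1$.
\end{lem}

\begin{proof}
By (N1), $N_X\rtimes G(\cW_1)$ is transitive on the open set, so we may take $\Lambda=\Lambda_1\oplus X^*$. Its stabilizer is $N_{X,\Lambda}P_1$, where $P_1\subseteq G(\cW_1)$ stabilizes $\Lambda_1$. The module is therefore compactly induced from the character $\psi_T\otimes\xi|\det|^{s+(n+\delta)/2}$ of $Z_XN_{X,\Lambda}P_1$, and the integral becomes evaluation at the identity. Induction to $N_XP_1$ gives the Schr\"odinger model of $\omega_T$, twisted by $\xi\eta^{-1}|\det|^{s+(n-m+\delta)/2}$. The projection formula finishes the proof.
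\end{proof}

\begin{lem}\label{whit}
Let $2m<n$ and let $c:X\to\cW_1$ be injective with image $C$. Then $I_{N_X,\psi_c}=0$ unless $C$ is totally isotropic. In that case the pointwise stabilizer of $C$ in $G(\cW_1)$ acts through $G(C^\perp/C)$, and
\[
I_{N_X,\psi_c}\cong I(C^\perp/C,\xi)\ .
\]
If $\Lambda\cap X=0$ and $C\subseteq\Lambda_1$, evaluation at $\Lambda_1/C$ is given, up to a unit, by
\[
J_c(f)=\int_{N_{X,\Lambda}\backslash N_X}\psi_c(u)^{-1}(uf)(\Lambda)\,du\ .
\]
\end{lem}

\begin{proof}
View the sections over the open set as a sheaf on the set of all $\Lambda_1$. By (N1) its stalks are $\ind_{N_{X,\Lambda}}^{N_X}\cA$. Their $\psi_c$-coinvariants vanish unless $\psi_c$ is trivial on $N_{X,\Lambda}$, that is, unless $C\subseteq\Lambda_1$. In that case $J_c$ identifies them with $\cA$. We obtain the sections of a line bundle on the Lagrangians of $C^\perp/C$. An element $p$ that fixes $C$ pointwise and stabilizes $\Lambda_1$ scales the measure on $\Hom(\Lambda_1,X)$ by $|\det p|_{\Lambda_1}|^m$. So the exponent of the line bundle is $s+\frac{n+\delta}2-m=s+\frac{n-2m+\delta}2$.
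\end{proof}

\subsection{Subrepresentations}

The next lemma is needed to control good sections. Its proof begins with an argument from Howe's theory of rank.

\begin{lem}\label{large}
Let $\tau\subseteq I(s_0)$ be a non-zero subrepresentation with $\mathrm{Re}\,s_0>0$.
\begin{enumerate}
\item If $m<n$ and $T$ is non-degenerate, then $\tau_{Z_X,\psi_T}\neq0$.
\item If $2m<n$ and $c$ is injective with totally isotropic image, then $\tau_{N_X,\psi_c}\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the unipotent radical of the stabilizer of a Lagrangian containing $X$. Choose $f\in\tau$ that is non-zero on the open $U$-orbit. Since $\mathrm{Re}\,s_0\ge0$, it is square integrable on this orbit. So its Fourier transform is not supported on a null set. Hence $\tau_{U,\psi_S}\ne0$ for some form $S$ of maximal rank. Let $\mathcal S$ be the set of these forms. It is stable under equivalence. For the first assertion it suffices to find $S\in\mathcal S$ that contains $T$.

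In the orthogonal case the forms are alternating, and every $S$ of maximal rank contains $T$. In the other cases write $S=S_1\perp\langle x\rangle$. By lemma~\ref{FJ}, the $\psi_{S_1}$-coinvariants of $\tau$ are $\omega_{S_1}\otimes\tau_1$. Here $\tau_1$ is a non-zero subrepresentation of a principal series of $\mathrm U(1,1)$, $\mathrm{Sl}(2)$ or $\mathrm{Mp}(2)$ at $s_0$. The quotient by $\tau_1$ is zero, a character or an even Weil representation. So $\tau_1$ has a Whittaker functional for every class $y$, with at most one exception in the metaplectic case. For these $y$ we have $S_1\perp\langle y\rangle\in\mathcal S$.

In the unitary case we can thus change the diagonal entries of $S$ freely. In the symplectic case we insert the diagonal entries of $T$ one at a time. Suppose $S=T_1\perp\langle x_1,x_2\rangle\perp\cdots$, where $T_1$ is the part already obtained; two further entries exist because $m<n$. Let $t$ be the next entry of $T$. The form $\langle x_1,y\rangle$ represents $t$ if and only if the Hilbert symbol $(x_1t,yt)$ is trivial. This holds for at least two square classes $y$, and $x_2$ can be replaced by one of them. This proves the first assertion.

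For the second, apply the first to a totally isotropic space $X\oplus X'$ of dimension $2m$, with a hyperbolic form $T$ that pairs $X$ with $X'$. Then $\psi_T$ is trivial on $Z_X$, and $\tau$ has non-zero $\psi_T$-coinvariants under $Z_{X\oplus X'}\cap N_X$. They form a smooth module for the abelian group $N_X/Z_X$, so they have a non-zero stalk at some $c'$. The induced map $c':X\to\cW_1/X'^\perp$ is determined by $T$ and is bijective. So $c'$ is injective, and its image is totally isotropic by lemma~\ref{whit}. By Witt's theorem $c'$ is conjugate to $c$.
\end{proof}

\section{The Whittaker module of the doubling family}

From now on $I=I(W\perp W^-,\chi)$, with $\Lambda=\Delta(W)$. We call the factors of $G\times G\subseteq G(W\perp W^-)$ the left and the right copy of $G$. Take coinvariants under the right copy of $N$:
\[
\cK=(I\otimes\rho^\vee)_N\ .
\]
This is a module for the left copy of $G$. Define
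\[
\mu:\cK\to\rho^\vee((q^{-s}))\ ,\qquad\mu(f\otimes\varphi)=\int_Nf(1,u)\,\rho^\vee(u)\varphi\,du\ .
\]
Since $f(1,u)=f(u^{-1},1)$, this map is equivariant for the left copy of $N$. We extend $\lambda$ to $\omega\otimes I_e$ by $\lambda(\phi\otimes f)=f(1)\lambda(\phi)$. The result of this section is

\begin{thm}\label{iso}
There is an isomorphism of $\cA[G]$-modules
\[
\cK\ \cong\ \ind_R^G(\omega\otimes I_e)
\]
with the following properties.
\begin{enumerate}
\item The orbit $(R\cap N)\backslash N$ is closed in $R\backslash G$, the map $\lambda$ is $(R\cap N)$-equivariant, and
\begin{equation}\label{mu}
\mu(F)=\int_{(R\cap N)\backslash N}\rho^\vee(u)^{-1}\lambda(F(u))\,du\ .
\end{equation}
\item There is an isomorphism of the same kind for $I^*$ and $I_e^*$. Under the two isomorphisms, the generator $M$ for $I$ induces $p\cdot M_e$. Here $M_e$ is the generator for $I_e$, and $p\in\cA$ has no zero in $\mathrm{Re}\,s<0$.
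\item The isomorphism extends to $(I^{\good}\otimes\rho^\vee)_N\cong\ind_R^G(\omega\otimes I_e^{\good})$.
\end{enumerate}
\end{thm}

The rest of this section contains the proof. For $e=0$ there is nothing to show.

\subsection{The induction}

For $0\le i\le j_a/2$ put
\[
W_{a,i}=X_{a,i+1}\oplus\dots\oplus X_{a,j_a-i}\oplus W_{>a}\ ,
\]
and for $i\ge1$ put $V_{a,i}=Y_a\oplus W_{a,i}\oplus Y_a^*$. Thus $V_{a,1}=V_{a-1}$. Let $N_{a,i}$ be the group $N_{X_{a,i}}$ formed in $G(W_{a,i-1})$. For $i\ge2$ let $N^\flat_{a,i}\supseteq N_{a,i}$ be the same group formed in $G(V_{a,i-1})$. Then
\[
N_a=\prod_{1\le i\le j_a/2}N_{a,i}\ ,\qquad N_a^\flat=\prod_{2\le i\le j_a/2}N^\flat_{a,i}\ .
\]
For $2i<j_a$, the group $N_{a,i}$ acts on $\rho_a$ by the character $\psi_c$ with $c=e|_{X_{a,i}}$. For $2i=j_a$ it acts as a Heisenberg group with non-degenerate central character.

We take the coinvariants, and the integral defining $\mu$, over one factor $N_{a,i}$ at a time in lexicographic order. Let $N'$ be the product of the factors that precede $N_{a,i}$, and let $\mu'$ be the integral over $N'$. We claim that the $N'$-coinvariants contain a submodule
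\[
\ind_{R'}^G(\Omega\otimes I')\ ,\qquad R'=N_1^\flat\cdots N_{a-1}^\flat\,N^\flat_{a,2}\cdots N^\flat_{a,i}\rtimes G(V_{a,i})\ ,
\]
whose quotient is annihilated by the step $(a,i)$, and that the following holds.
\begin{enumerate}
\item[(a)] $I'$ is a Siegel family for $\cW=X\oplus\cW_1\oplus X^*$, where $X\cong X_{a,i}$ and $\cW_1=V_{a,i}\perp W_{a,i}^-$. There is a distinguished Lagrangian $\Lambda$ with $\Lambda\cap X=0$ and $\Lambda_1=Y_a\oplus\Delta(W_{a,i})$.
\item[(b)] The right group $N_{a,i}$ acts on $I'$ as the preimage of $\Hom(W_{a,i}^-,X)$ in $N_X$. The later factors of $N$ act through $G(W_{a,i}^-)$.
\item[(c)] The left group $G(V_{a,i})$ acts on $I'$ through $G(\cW_1)$. If $i\ge2$, then $N_{a,i}^\flat$ acts as the preimage of $\Hom(V_{a,i},X)$ in $N_X$. The other factors of $R'$ act trivially on $I'$. The $R'$-module $\Omega$ is $\omega_1\otimes\dots\otimes\omega_{a-1}$, twisted by the character $\psi_{e_a^\flat}^{-1}$ of $N^\flat_{a,2}\cdots N^\flat_{a,i-1}$.
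\item[(d)] The first assertion of the theorem holds for $R'$, $N'$ and $\mu'$, with $\lambda$ replaced by the tensor product of $\lambda_1,\dots,\lambda_{a-1}$ and evaluation at $\Lambda$.
\end{enumerate}
Units of $\cA$ are absorbed into the isomorphisms. The factors of $N$ outside $N'$ lie in $R'$, so $N$ and $N'$ have the same orbit in $R'\backslash G$.

At the start of a block we will have
\begin{equation}\label{start}
\cW=V_{a-1}\perp W_{a,0}^-\ ,\qquad\Lambda=Y_{a-1}\oplus\Delta(W_{a,0})\ .
\end{equation}
Then (a)--(c) hold for $i=1$, with $X$ the copy of $X_{a,1}$ in $W_{a,0}^-$. For $a=1$ this is the doubling family and (d) is trivial. After the last block, the same formulas give the space and the Lagrangian of $I_e$. It remains to carry out one step.

\subsection{Steps with $2i<j_a$}

Let $c:X\to W_{a,i}^-$ be given by $e$. Let $b_0:X\to W_{a,i}\subseteq V_{a,i}$ be the same map with values in the left copy. The $\psi_c$-coinvariants of $I'$ under $N_{a,i}$ form a smooth module for the abelian group $N_X/Z_X$. So they are the compactly supported sections of an $R'$-equivariant sheaf on $\Hom(X,V_{a,i})$, whose stalk at $b$ is $I'_{N_X,\psi_{b+c}}$. By lemma~\ref{whit} this stalk vanishes unless $C=(b+c)X$ is totally isotropic. The later factors of the right copy of $N$ fix $b+c$, so they act on each stalk.

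\emph{Case 1: $2i+1=j_a$.} Then $cX$ is non-degenerate. By Witt's theorem the support of the sheaf is the orbit of $b_0$. The stabilizer of $b_0$ in $G(V_{a,i})$ is $G(V_a)$. For $b=b_0$ we have
\[
C^\perp/C=V_a\perp W_{>a}^-\ ,\qquad \Lambda_1/C=Y_a\oplus\Delta(W_{>a})\ .
\]
This is \eqref{start} for the next block.

\emph{Case 2: $2i+2\le j_a$.} Then $cX$ is totally isotropic, and so is $bX$ on the support. Suppose that $b$ has a kernel $X_0\ne0$. Then $cX_0\subseteq C$. The subgroup $N_{cX}\cap N_{cX_0}$ of the right group $N_{a,i+1}=N_{cX}$ therefore acts trivially on $C$ and on $C^\perp/C$, hence on the stalk. By (N2), the next step annihilates this stalk.

We may thus pass to the open set of injective $b$, which is the orbit of $b_0$. The stabilizer of $b_0$ in $G(V_{a,i})$ is $N^\flat_{a,i+1}\rtimes G(V_{a,i+1})$. For $b=b_0$ we have $C=\Delta(X_{a,i+1})$ and
\[
C^\perp/C=\widetilde X\oplus(V_{a,i+1}\perp W_{a,i+1}^-)\oplus\widetilde X^*\ ,
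\]
where $\widetilde X=(X_{a,i+1}\oplus X_{a,i+1}^-)/C$ and $\widetilde X^*=\Delta(X_{a,j_a-i})$. The new distinguished Lagrangian is
\begin{equation}\label{newL}
\Lambda_1/C=Y_a\oplus\Delta(W_{a,i+1})\oplus\widetilde X^*\ .
\end{equation}
Both $N^\flat_{a,i+1}$ and the right group $N_{a,i+1}$ act trivially on $\widetilde X$ and on $\widetilde X^\perp/\widetilde X$. They map onto the subgroups of $N_{\widetilde X}$ required in (b) and (c).

In both cases, if $i\ge2$, the group $N^\flat_{a,i}$ acts on the stalk at $b_0$ by $\psi_{b_0}$. This is $\psi_{e_a^\flat}^{-1}$, because $X$ identifies a vector of $X_{a,i}$ with the negative of its copy in $X_{a,i}^-$. Let $R''$ be the stabilizer of $b_0$ in $R'$. Transitivity of induction now gives the module asserted for the next step, induced from $R''$.

It remains to verify (d). By (N1) we have $Z_XN_{X,\Lambda}\backslash N_X=\Hom(\Lambda_1,X)$. In this quotient, $N_{a,i}/Z_X$ is the subspace of maps that vanish on $Y_a$. Fourier inversion gives
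\begin{equation}\label{fourier}
\int_{N_{a,i}}\psi_c(u)^{-1}(uf)(\Lambda)\,du=\int_BJ_{b+c}(f)\,db\ ,\qquad B=b_0+\Hom(X,Y_a)\ .
\end{equation}
The affine space $B$ is closed in $\Hom(X,V_{a,i})$ and consists of injective maps.

We check that $B$ is the orbit of $b_0$ under $R'\cap N''$, where $N''=N'N_{a,i}$. Let $D$ be the sum of the spaces $X_{a',i'}$ with $2\le i'\le j_{a'}/2$ and $(a',i')\le(a,i)$. The group $R'$ stabilizes $D$ and acts on $D^\perp/D$ through $G(V_{a,i})$. The group $N''$ stabilizes $D\oplus Y_a$ and acts trivially on $(D\oplus Y_a)^\perp/(D\oplus Y_a)$. So the orbit lies in $B$. Conversely, $R'\cap N''$ contains the subgroup $N_{Y_a}$ of $G(V_{a,i})$, which is transitive on $B$ because $b_0$ is injective.

Now insert \eqref{fourier} into formula \eqref{mu} for $\mu'$, whose integrand has compact support. This expresses the integral $\mu''$ over $N''$ as an integral of linear maps on stalks, taken over the closed orbit of $N''$ in $R''\backslash G$ with its invariant measure. By lemma~\ref{whit}, the map at the origin is the tensor product of $\lambda_1,\dots,\lambda_{a-1}$ and evaluation at $\Lambda_1/C$. The maps on the stalks are determined by $\mu''$, as one sees by multiplying sections with locally constant functions. Since $\mu''$ is $N''$-equivariant, they form an equivariant family. This is (d).

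\subsection{The step with $2i=j_a$}

Here $\cW_1=V_a\perp W_{>a}^-$. Let $\psi_T$ be the character by which $Z_X\subseteq N_{a,i}$ acts on $\rho_a$. Lemma~\ref{FJ} gives
\[
I'_{Z_X,\psi_T}\cong\omega_a\otimes\rho_a\otimes I''\ ,
\]
where the first two factors belong to the two summands of $\cW_1$. The central character of the first factor is the one prescribed for $\omega_a$, because the form on the right copy of $W$ is reversed. The Siegel family $I''$ lives on $\cW_1$, and its character is that of $I'$ times $\eta_a^{-1}$. After tensoring with $\rho_a^\vee$, the $N_{a,i}$-coinvariants are $\omega_a\otimes I''$. The group $R'$ does not change. With the Lagrangian $\Lambda_1$ we obtain \eqref{start} for the next block.

To verify (d), note that $\Lambda\cap X^\perp$ is the graph of a map $\Lambda_1\to X$ that vanishes on $\Delta(W_{>a})$. Let $y$ be its restriction to $Y_a$. For $j_a\ge4$ we have $y=0$ by \eqref{newL}. For $j_a=2$ it is the projection to $X_{a,1}$, by \eqref{start}. The $N_{X,\Lambda}$-invariant functional on $\omega_a\otimes\rho_a$ is therefore
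\[
\phi\otimes\phi'\longmapsto\langle\phi(\pm y),\phi'\rangle\ .
\]
The sign matters only for $j_a=2$. There it is removed by the automorphism $-1$ of $X$, which commutes with $G(V_a)$. Suppose $f\in I'$ maps to $\phi\otimes\phi'\otimes f''$, and let $\varphi\in\rho_a^\vee$. By lemma~\ref{FJ} and Schur orthogonality for the Heisenberg group,
\begin{align*}
\int_{N_{a,i}}(uf)(\Lambda)\,\rho_a^\vee(u)\varphi\,du
&=f''(\Lambda_1)\int_{N_{a,i}/Z_X}\langle\phi(y),\rho_a(u)\phi'\rangle\,\rho_a^\vee(u)\varphi\,du\\
&=\langle\varphi,\phi'\rangle\,f''(\Lambda_1)\,\lambda_a(\phi)\ .
\end{align*}
As before, equivariance of $\mu''$ gives (d). This completes the induction. It proves the isomorphism and the first assertion of theorem~\ref{iso}.

\subsection{Good sections}

Each isomorphism above sends a vector to the function $g\mapsto{}$(the class of its $g$-translate in a stalk), and each stalk is a twisted Jacquet module. So the construction applies equally to $I^*$, and it commutes with intertwining maps and with specialization. Let $J$ be the composite of the exact functors of lemmas~\ref{FJ} and~\ref{whit} that occur, with the Weil factors removed. Then $J(I)=I_e$, and $M$ induces $J(M)=pM_e$ for some $p\in\cA$.

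Let $\mathrm{Re}\,s_0<0$. The image of $M(s_0)$ is a non-zero subrepresentation of a Siegel series at $-s_0$. The dimension of the Lagrangians decreases to $\dim\ker e\ge1$, so lemma~\ref{large} applies at every step. Hence $J$ does not annihilate this image, and $p(s_0)\ne0$. This is the second assertion.

It follows that $p$ acts bijectively on $\cA_-/\cA$. So $pM_e$ and $M_e$ define the same kernel in \eqref{good}. Coinvariants under $N$ and compact induction are exact and commute with tensor products over $\cA$. The third assertion follows. \qed

\section{Euler factors}

Let $\pi$ be an irreducible smooth representation of $G$. For $f\in I$ define the doubling operator
\[
\pi(f)v=\int_Gf(g,1)\,\pi(g)v\,dg\ .
\]
The function $f(g,1)$ is bi-invariant under a compact open subgroup. So $\pi(f)$ is a Laurent series with coefficients in a finite-dimensional subspace of $\pi\otimes\pi^\vee$.

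Let $L(s,\pi\times\chi)$ and $\gamma(s,\pi\times\chi,\psi)$ be the standard factors of Lapid and Rallis \cite{LR}. They agree with the factors of the Langlands parameter, see \cite[\S1]{GQT}. We use the following theorem.

\begin{thm}[Lapid--Rallis \cite{LR}, Yamana \cite{Y}]\label{yamana}
The matrix coefficients of $\pi(f)$ are rational in $q^{-s}$. For $f\in I^{\good}$ they span $L(s+\frac12,\pi\times\chi)\cA$. There is a rational multiple $M^\dagger$ of $M$, independent of $\pi$, that maps $I^{\good}$ bijectively onto $I^{*,\good}$ and satisfies
\[
\pi(M^\dagger f)=\pi(-1)\,\gamma(s+\tfrac12,\pi\times\chi,\psi)\,\pi(f)\ .
\]
\end{thm}

For holomorphic $f$ the matrix coefficients span a smaller fractional ideal. It contains $1$, since $f$ may be supported in the open orbit of $G\times G$. Let $L_{\reg}(s+\frac12,\pi\times\chi)$ be its normalized generator, and put $L_{\ex}=L/L_{\reg}$. These factors are defined without reference to a model.

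\begin{prop}\label{unfold}
The series \eqref{zeta} is well defined. Suppose $\sum_if_i\otimes\varphi_i\in I\otimes\rho^\vee$ corresponds to $F$ under theorem~\ref{iso}. Then for $v\in\pi$
\begin{equation}\label{identity}
\sum_i\bigl[\pi(f_i)v\otimes\varphi_i\bigr]=\int_{R\backslash G}Z\bigl(s,\pi(g)v,F(g)\bigr)\,dg\ ,
\end{equation}
and the right hand side is a finite sum. Every zeta integral occurs as such a sum.
\end{prop}

\begin{proof}
By the first assertion of theorem~\ref{iso}, the integrand of \eqref{zeta} is invariant under $R\cap N$, and each set $R\cap NgK$ is compact modulo $R\cap N$. Integrate the left hand side of \eqref{identity} over one double coset $NgK$. By the definition of $\mu$ and by \eqref{mu}, the result is
\begin{equation}\label{cell}
\int_{N\backslash NgK}\bigl[\pi(x)v\otimes\mu(xF)\bigr]\,dx
=\int_{(R\cap N)\backslash NgK}\bigl[\pi(x)v\otimes\lambda(F(x))\bigr]\,dx\ .
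\end{equation}
The sum over all double cosets converges as a formal series, because each coefficient of $f_i(x,1)$ has compact support.

Given $v,\phi,f$, choose $K$ so that $K$ fixes $v$ and $R\cap K$ fixes $\phi\otimes f$. Let $F$ be the $K$-invariant function supported on $RK$ with $F(1)=\phi\otimes f$. Then \eqref{cell} is the volume of $R\backslash RK$ times the part of \eqref{zeta} over $R\cap NgK$. So the series \eqref{zeta} converges, and \eqref{identity} holds for this $F$. Shrinking $K$ divides each term into finitely many terms and does not change the sum. In general, $F$ is a finite sum of translates of such functions with $K$ as small as we like, and both sides of \eqref{identity} are invariant under simultaneous translation of $F$ and $v$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\pi$ be an irreducible smooth representation of an orthogonal, symplectic or unitary group $G$, and let $e$ be any nilpotent element of its Lie algebra. Then the zeta integrals \eqref{zeta} are rational in $q^{-s}$, and the following holds.
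\begin{enumerate}
\item For good sections they span $L(s+\frac12,\pi\times\chi)\cdot\Wh_e(\pi)\otimes\cA$.
\item For holomorphic sections they span $L_{\reg}(s+\frac12,\pi\times\chi)\cdot\Wh_e(\pi)\otimes\cA$.
\item There is an intertwining operator $M_e^\dagger$, independent of $\pi$, that maps $I_e^{\good}$ bijectively onto $I_e^{*,\good}$ and satisfies
\[
Z^*(s,v,\phi,M_e^\dagger f)=\pi(-1)\,\gamma(s+\tfrac12,\pi\times\chi,\psi)\,Z(s,v,\phi,f)\ .
\]
Here $Z^*$ is the integral \eqref{zeta} formed with $I_e^*$.
\end{enumerate}
In particular, for every model $(e,\ell)$ of $\pi$ the $L$-factor is $L(s,\pi\times\chi)$, the regular factor is $L_{\reg}(s,\pi\times\chi)$ and the exceptional factor is $L_{\ex}(s,\pi\times\chi)$.
\end{thm}

\begin{proof}
The map $f\mapsto\pi(f)$ is $\cA$-linear. It is equivariant for $G\times G$, up to the twist by $\chi\circ\det$ on one factor. Since $\pi\otimes\pi^\vee$ is irreducible and admissible, every submodule of $\pi\otimes\pi^\vee\otimes\C(q^{-s})$ has the form $\pi\otimes\pi^\vee\otimes B$ for a subspace $B\subseteq\C(q^{-s})$. By theorem~\ref{yamana}, the image of $I^{\good}$ is therefore
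\[
\pi\otimes\pi^\vee\otimes L(s+\tfrac12,\pi\times\chi)\cA\ .
\]
So for good sections the left hand sides of \eqref{identity} span the module in the first assertion. Identity \eqref{identity} extends to good sections by linearity. By the third assertion of theorem~\ref{iso} and by proposition~\ref{unfold}, its right hand sides span the same space as the zeta integrals of good sections. This proves rationality and the first assertion. The same argument with $I$ in place of $I^{\good}$ proves the second.

Let $M_e^\dagger$ be the rational multiple of $M_e$ induced by $M^\dagger$. By theorem~\ref{iso}, applied to $I$ and to $I^*$, it is a bijection on good sections. Now apply \eqref{identity} to $I$ and to $I^*$, with $F$ supported on $RK$. The third assertion follows from the functional equation in theorem~\ref{yamana}. The last statement is obtained by applying $\ell$.
\end{proof}

The first assertion contains a ramified form of the identity on which \cite{PSR} is based. For every $w\in\Wh_e(\pi)$ there are finitely many data, independent of $\ell$, with
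\[
\sum_i\ell\bigl(Z(s,v_i,\phi_i,f_i)\bigr)=L(s+\tfrac12,\pi\times\chi)\,\ell(w)\qquad\text{for all }\ell\ .
\]

\begin{cor}
If $W_0$ is anisotropic or zero, then no model $(e,\ell)$ has subregular poles.
\end{cor}

\begin{proof}
A Lagrangian of $V\perp W_0^-$ then meets $W_0^-$ trivially. So it is given by a totally isotropic subspace $Y'\subseteq V$ and an isometry $Y'^\perp/Y'\cong W_0$. By Witt's theorem there is only one orbit.
\end{proof}

\begin{cor}
Suppose $\Wh_e(\pi)\ne0$, where $e$ has $n$ Jordan blocks. Then every pole $s_0$ of $L_{\ex}(s,\pi\times\chi)$ satisfies
\[
\tfrac12(1-n-\delta)\le\mathrm{Re}\,s_0<\tfrac12\ .
\]
In particular, a generic representation of a split odd orthogonal group has no exceptional pole in any of its models.
\end{cor}

\begin{proof}
Where $I_e(s)$ is irreducible, $M_e(s)$ is injective and good sections are holomorphic. So their poles lie in $-(n+\delta)/2\le\mathrm{Re}\,s<0$. Now use theorem~\ref{main}. For the regular orbit of an odd orthogonal group we have $n=1$ and $\delta=-1$.
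\end{proof}

\begin{rmk}\label{gsp4}
Let $G=\mathrm{PGSp}(4)\times\{\pm1\}$ be the split group $\mathrm O(5)$, and let $e$ have the partition $(3,1,1)$. Then $W_0$ is similar to the norm form of a quadratic algebra $k'$, split or not. The group $\mathrm{SO}(V)$ is the quotient of $H=\{h\in\Gl(2,k')\mid\det h\in k^\times\}$ by $k^\times$. One of the two families of Lagrangians in $V\perp W_0^-$ is the projective space of $k'^2=k^4$, and the good sections on it are
\[
h\mapsto\chi(\det h)|\det h|^{s+1}\int_{k^\times}\Phi\bigl(t(0,1)h\bigr)\chi^2(t)|t|^{2s+2}\,d^\times t\ ,\qquad\Phi\in C_c^\infty(k^4)\ .
\]
The holomorphic sections come from $\Phi$ with $\Phi(0)=0$. So for a Bessel functional $\ell$, the integral \eqref{zeta} over $\mathrm{SO}(V)$ is Piatetski-Shapiro's integral at $s+\frac12$. The other component of $\mathrm O(V)$ gives the same family of functions. Thus theorem~\ref{main} recovers the independence of the Bessel model proved in \cite{RW}, for trivial central character, and treats split and anisotropic models alike.
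\end{rmk}

\appendix
\section{Appendix}
\subsection{Whittaker models in stages}

Grade the Lie algebra $\fg$ of $G$ by the $\mathfrak{sl}_2$-triple of $e$, so that $e\in\fg_{-2}$. Let $N_e=\exp\fg_{\ge1}$, and let $\rho_e$ be its irreducible smooth representation on which $\exp\fg_{\ge2}$ acts by $\psi_e$. The generalized Whittaker space of \cite{MW} is $(\pi\otimes\rho_e^\vee)_{N_e}$.

\begin{lem}\label{stages}
There is an isomorphism $(\pi\otimes\rho_e^\vee)_{N_e}\cong\Wh_e(\pi)$, natural in the smooth representation $\pi$ of $G$ or of its metaplectic cover.
\end{lem}

\begin{proof}
Write $e=e_1+e'$ according to $W=W_1\perp W_{>1}$. By induction on $l$ it suffices to compare $(N_e,\rho_e)$ with $(N_1N_{e'},\rho_1\otimes\rho_{e'})$. Decompose
\[
\fg=\fg^1\oplus\fg'\oplus\bigoplus_{x,y}\fm_{x,y}\ ,
\]
where $\fg^1$ and $\fg'$ belong to $W_1$ and $W_{>1}$, and $x,y$ are the weights for $e_1$ and $e'$. For $0<t\le1$ put
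\[
\mathfrak u_t=\fg^1_{\ge2}\oplus\fg'_{\ge1}\oplus\bigoplus_{x+ty\ge1}\fm_{x,y}\ ,\qquad
\mathfrak n_t=\fg^1_{\ge2}\oplus\fg'_{\ge2}\oplus\bigoplus_{x+ty>1}\fm_{x,y}\ .
\]
The bracket $[\fm_{x,y},\fm_{x',y'}]$ has a component in $\fg^1$ only if $y+y'=0$, and in $\fg'$ only if $x+x'=0$. It follows that $\mathfrak u_t$ is a nilpotent subalgebra with $[\mathfrak u_t,\mathfrak u_t]\subseteq\mathfrak n_t$, and that $\mathfrak n_t$ lies in the radical of the form $\tr(e[\cdot,\cdot])$ on $\mathfrak u_t$.

On the wall $x+ty=1$ we have $|x-1|\le|y|\le j_1-2$. Hence $x$ is a weight of $W_1$ if and only if $2-x$ is, and $e_1$ pairs $\fm_{x,y}$ perfectly with $\fm_{2-x,-y}$. For $t<1$, the element $e'$ does not contribute to the form on the wall, so $\mathfrak u_t/\mathfrak n_t$ is symplectic. For $t=1$ this quotient is $\fg_1$, which is symplectic as well. The same pairing shows that $\dim\mathfrak u_t+\dim\mathfrak n_t$ does not depend on $t$.

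Let $\mathfrak l\subseteq\mathfrak u_t$ be maximal isotropic. By the theorem of Stone and von Neumann, the $\psi_e$-coinvariants of $\pi$ under $\exp\mathfrak l$ do not depend on $\mathfrak l$. For $t'$ near $t$ we have $\mathfrak u_{t'}\subseteq\mathfrak u_t$, and by the dimension count a maximal isotropic subspace of $\mathfrak u_{t'}$ is also one of $\mathfrak u_t$. So the coinvariants do not depend on $t$ either. For $t=1$ they are $(\pi\otimes\rho_e^\vee)_{N_e}$. For small $t$ we can take $\mathfrak l=\mathfrak l_1\oplus\mathfrak l'$, where $\mathfrak l'$ is a polarization for $N_{e'}$ and $\mathfrak l_1$ is a polarization for $N_1$ containing all $\fm_{1,y}$ with $y>0$. Then $N_{e'}$ normalizes $\mathfrak l_1$, so $\psi_e$ induces $\rho_1\otimes\rho_{e'}$ on $N_1N_{e'}$.
\end{proof}

\end{document}
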